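# Cyclically covering subspaces and the index of a prime

Claude

*Autonomous unpublished manuscript*

**Abstract.** Write $h_q(n)$ for the maximum codimension of a subspace of $\mathbb F_q^n$ whose cyclic shifts cover the space. We prove that $h_2(p)\le 13\log_2 t+O(1)$ for every odd prime $p$, where $t=(p-1)/\operatorname{ord}_p(2)$. This answers a question of Aaronson, Groenland and Johnston, who had settled the case $t=1$. The bound comes from a theorem about arbitrary finite groups and fields: if the $N$ translates of a subspace cover an irreducible module of dimension $d$, then the index of the subspace is at most polynomial in $\lceil N/d\rceil$. We also show that any $k$ invertible matrices over $\mathbb F_q$ have a common nowhere-zero vector once $q\ge 10^9k^3$.

## 1. Introduction

Fix a prime power $q$. A subspace of $\mathbb F_q^n$ is *cyclically covering* if each vector of $\mathbb F_q^n$ can be moved into it by a cyclic shift of the coordinates. The maximum codimension of such a subspace is denoted $h_q(n)$. In connection with Isbell's conjecture on fixed-point-free 2-elements, Cameron [3] asked whether $h_2(n)$ tends to infinity through the odd integers.

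Cameron, Ellis and Raynaud [4] noted the counting bound $h_q(n)\le\log_q n$ and proved that $h_q(q^d-1)=d-1$. Aaronson, Groenland and Johnston [1] proved that $h_2(p)=2$ whenever $p>3$ is a prime with $2$ as a primitive root. This answers Cameron's question negatively, given Artin's conjecture, a proof of which has recently been announced [13]. Their argument needs $1+X+\dots+X^{p-1}$ to be irreducible, and they asked whether the phenomenon survives when it has a bounded number of factors.

**Problem 1.1** ([1, Section 7]). *Is $h_2(p)$ bounded by a function of the index $(p-1)/\operatorname{ord}_p(2)$?*

Later work includes criteria for $h_q(n)=0$ [8, 11] and the value $h_2(2p)=2$ under the same primitive root hypothesis [15]. To our knowledge, Problem 1.1 was open even for index $2$. We solve it over every finite field, with a logarithmic bound.

**Theorem 1.2.** *There is an absolute constant $C$ with the following property. If $p$ is a prime not dividing $q$ and $t=(p-1)/\operatorname{ord}_p(q)$, then*
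$$q^{h_q(p)}\le Ct^{13}.$$

For a Mersenne prime we have $h_2(p)\ge\log_2t$, so a logarithm is the natural bound to aim for. Neither the primality of $p$ nor the cyclic group plays any role in the proof, and our main result is the following.

**Theorem 1.3.** *There is an absolute constant $C$ with the following property. Let $G$ be a finite group, and let $V$ be a finite $\mathbb F_qG$-module whose composition factors all have dimension at least $d$. If a subspace $U\le V$ has $N$ distinct $G$-translates and they cover $V$, then*
$$|V:U|\le C\lceil N/d\rceil^{13}.$$

Counting gives only $|V:U|\le N$. The exponent $13$ cannot be lowered to $1$, as is shown by a line in $\mathbb F_{2^d}$ under the action of $\mathbb F_{2^d}^\times$.

Theorem 1.3 also bears on composite lengths, and on two further problems from [1]: when $h_q(n)=0$, and which values $h_2$ takes infinitely often.

**Corollary 1.4.** *There are absolute constants $C,\varepsilon>0$ such that the following hold for $n$ coprime to $q$.*

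1. *If $X^n-1$ has $r$ irreducible factors over $\mathbb F_q$, then $h_q(n)\le Cr/\log q$.*
2. *If $n/\operatorname{ord}_n(q)\le\varepsilon q^{1/13}$, then $h_q(n)=0$.*

*Moreover, if $2$ is a primitive root modulo infinitely many primes, then $h_2$ takes infinitely many values infinitely often.*

To prove Theorem 1.3, we must show that a random vector avoids $N$ unlikely events with positive probability. The Lovász local lemma does not apply, as there need be no sparse dependency graph. Truncated inclusion–exclusion would work if all linear dependencies between the events were long, but we have no such information.

In Section 2, we instead bound the number of ways in which a family of subspaces can depend on a given subspace. We first obtain the bound modulo a small exceptional subspace, and then use the group to remove the exception. In Section 3, we rewrite the probability as a polymer partition function and give a criterion for it to be non-zero. These are combined in Section 4.

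Section 3 builds on familiar ideas: Whitney's broken circuit expansion [16], polymer models [10], and Dobrushin's inductive proof of non-vanishing [5]. Scott and Sokal [14] explain the connection with the local lemma. The exceptional subspace of Section 2 is similar in spirit to the chain decomposition of a matroid used by Feldman, Svensson and Zenklusen [6].

In Section 5, we show that for hyperplanes no symmetry is needed.

**Theorem 1.5.** *Let $\rho\ge1$, and let $\ell_1,\dots,\ell_N$ be linear forms on $\mathbb F_q^n$ such that every subspace $B$ of the dual space contains $\ell_j$ for at most $\rho\dim B$ indices $j$. If $q\ge10^9\rho^3$, then for any $b_1,\dots,b_N\in\mathbb F_q$ there is an $x$ with $\ell_j(x)\ne b_j$ for all $j$.*

In particular, if $M_1,\dots,M_k$ are invertible $n\times n$ matrices and $q\ge10^9k^3$, then for some $x$ none of the vectors $M_ix$ has a zero coordinate. For $k=2$, this is the setting of the Alon–Jaeger–Tarsi problem [2]. For general $k$, the conclusion was known when $q$ is a sufficiently large prime [12], and when $\mathbb F_q$ has degree at least $k$ over its prime field [9].

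### 1.1. Notation

We write $[N]=\{1,\dots,N\}$. Throughout, $E$ is a finite-dimensional vector space over $\mathbb F_q$, and two subspaces are *skew* if their intersection is $0$.

A *family* $(A_o)_{o\in O}$ is a finite indexed collection of non-zero subspaces of $E$, with repetitions allowed. We put $a_o=\dim A_o$, and $A_X=\sum_{o\in X}A_o$ for $X\subseteq O$. We call $X$ *independent* if this sum is direct, and *skew to $B$* if $A_X$ is skew to $B$. Weights $u_o$ are non-negative reals, and $u^X=\prod_{o\in X}u_o$.

## 2. Counting attached sets

### 2.1. Connected and attached sets

A *splitting* of $X\subseteq O$ is a pair $(L,M)$ of skew subspaces such that each $A_o$ with $o\in X$ lies in $L$ or in $M$. A non-empty set $X$ is *connected* if, in every splitting, all of its members lie on the same side. By splitting repeatedly, any set can be partitioned into connected sets whose spans form a direct sum. This partition is unique, since a connected set cannot meet two parts of such a partition. We call its parts *components*.

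We say that $X$ is *attached* to a subspace $B$ if, in every splitting $(L,M)$ of $X$ with $B\le M$, all members of $X$ lie in $M$. The empty set is attached to $B$, and so is any union of sets attached to $B$. An *ear* of $B$ is a minimal set which is not skew to $B$.

**Observation 2.1.** *Every ear of $B$ is attached to $B$.*

Indeed, take a non-zero $b\in A_X\cap B$ and a splitting with $B\le M$. Write $b=l+m$, according to the two sides. Then $l\in L\cap M=0$, so $b$ is spanned by the members lying in $M$. By minimality, these are all the members.

The next lemma turns a lower bound on the weight of skew sets into an upper bound on the weight of attached sets.

**Lemma 2.2.** *Let $\mathcal F$ consist either of all subsets of $O$ or of all independent subsets of $O$. Suppose that the weights $z_o$ and the number $\sigma>0$ satisfy*
$$\sum_{S\in\mathcal F\text{ skew to }B}z^S\ \ge\ e^{-\sigma\dim B}\sum_{S\in\mathcal F}z^S$$
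*for every $B\le E$. Then, for every $B\le E$,*
$$\sum_{X\in\mathcal F\text{ attached to }B}\ \prod_{o\in X}z_oe^{-\sigma a_o}\ \le\ e^{\sigma\dim B}.$$

*Proof.* Consider pairs $X,S\in\mathcal F$ with $X$ attached to $B$ and $S$ skew to $B+A_X$. The two sets are disjoint and $X\cup S\in\mathcal F$. The splitting $(A_S,B+A_X)$ shows that $X$ is the largest subset of $X\cup S$ attached to $B$, so the union determines the pair. Hence the sum of $z^Xz^S$ over all pairs is at most $\sum_{S\in\mathcal F}z^S$. Now apply the hypothesis to $B+A_X$, which has dimension at most $\dim B+\sum_{o\in X}a_o$. ∎

### 2.2. Passing to a quotient

Given weights $v_o$, let $\mathbf S$ be the random subset of $O$ containing each $o$ independently with probability $v_o/(1+v_o)$. Thus $\mathbb P(\mathbf S=S)$ is proportional to $v^S$.

**Proposition 2.3.** *For every $\sigma>0$, there is a subspace $K\le E$ with*
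$$\sigma\dim K\le4\sum_oa_ov_oe^{2\sigma a_o}$$
*such that, for every subspace $B\ge K$,*
$$\mathbb P\big((A_{\mathbf S}+K)\cap B=K\big)\ge e^{-\sigma\dim(B/K)}.$$

*Proof.* Put $z_o=4a_ov_oe^{2\sigma a_o}$. A *slice* is a pair $(o,L)$ with $0\ne L\le A_o$. For each $o$ and each $k\in[a_o]$, share a total weight of $z_o/a_o$ equally among the slices $(o,L)$ with $\dim L=k$. The weight of a set of slices is the product of their weights.

Let $\Phi(B)$ be the total weight of the sets of slices whose subspaces, together with $B$, form a direct sum. Then $\Phi(B)\ge1$ and $\Phi(0)\le\exp(\sum_o z_o)$. Choose $K$ to minimise $\Phi(K)e^{\sigma\dim K}$. Comparison with the zero subspace gives $\sigma\dim K\le\sum_o z_o$, as required.

For the rest of the proof we work in $E/K$, using bars for images, and we discard those $o$ with $\bar A_o=0$. Consider the family formed by the images of the slices skew to $K$. Its independent sets are the sets counted by $\Phi(K)$. For $B\ge K$, those which are also skew to $\bar B$ are the sets counted by $\Phi(B)$. By the choice of $K$, Lemma 2.2 applies and gives
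$$\sum_{X}\ \prod_{(o,L)\in X}\operatorname{weight}(o,L)\,e^{-\sigma a_o}\le e^{\sigma\dim\bar B},\tag{2.1}$$
where $X$ runs over the independent sets of slices attached to $\bar B$.

We now return to the family $(\bar A_o)$. Let $\mathcal I(\bar B)$ consist of all unions of ears of $\bar B$ whose spans form a direct sum, including the empty union.

**Claim.** *We have $\sum_{I\in\mathcal I(\bar B)}\prod_{o\in I}v_oe^{\sigma a_o}\le e^{\sigma\dim\bar B}$.*

*Proof of Claim.* Fix a decomposition of $I$ into ears as in the definition. For each of these ears $\{o_1,\dots,o_m\}$, let $L_i$ be any complement in $A_{o_i}$ to
$$A_{o_i}\cap(K+A_{o_1}+\dots+A_{o_{i-1}}).$$
Minimality of the ear gives $L_i\ne0$. Modulo $K$, the slices $(o_i,L_i)$ are independent and have the same span as the ear, so they form an ear themselves. Doing this for every ear of $I$ produces a set counted in (2.1), from which $I$ can be read off.

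In a space of dimension $a$, a subspace of codimension $k$ has $q^{k(a-k)}$ complements. The number of $k$-dimensional subspaces is at most
$$q^{k(a-k)}\prod_{i\ge1}(1-q^{-i})^{-1}<4q^{k(a-k)}.$$
So the permitted slices of each $o\in I$ have total weight at least $z_o/(4a_o)=v_oe^{2\sigma a_o}$, and the claim follows from (2.1). ◊

A *chain from $\bar B$* is a sequence of non-empty sets $I_1,\dots,I_r$, where $r\ge0$, such that $I_1\in\mathcal I(\bar B)$ and $I_{i+1}\in\mathcal I(\bar A_{I_i})$. Its weight is $\prod_iv^{I_i}$. The chains from $\bar B$ of length at most $r$ have total weight at most $e^{\sigma\dim\bar B}$. Indeed, by induction on $r$, their total weight is at most
$$\sum_{I\in\mathcal I(\bar B)}v^Ie^{\sigma\dim\bar A_I},$$
and the Claim applies.

Next, every $S\subseteq O$ is the disjoint union of the members of a chain from $\bar B$ and a set skew to $\bar B$. We prove this by induction on $|S|$, for all $\bar B$ at once. If $S$ is skew to $\bar B$, we use the empty chain. Otherwise, take a maximal collection of ears of $\bar B$ inside $S$ whose spans form a direct sum, and let $I_1\neq\emptyset$ be their union. By induction, $S\setminus I_1$ consists of a chain from $\bar A_{I_1}$ and a set $S'$ skew to $\bar A_{I_1}$. Any ear of $\bar B$ inside $S'$ could be added to our collection, so $S'$ is skew to $\bar B$.

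It follows that
$$\sum_Sv^S\le e^{\sigma\dim\bar B}\sum_{S'\text{ skew to }\bar B}v^{S'},$$
which is the required inequality. ∎

### 2.3. Using the symmetry

In this subsection, a finite group $G$ acts linearly on $E$, and every non-zero submodule of $E$ has dimension at least $d$. We start with a standard uncrossing argument.

**Lemma 2.4.** *For all subspaces $A,B\le E$,*
$$\frac1{|G|}\sum_{g\in G}\dim(gA\cap B)\le\frac{\dim A\,\dim B}{d}.$$

*Proof.* Fix $A$ and call the left-hand side $\varphi(B)$. The function $\varphi$ is $G$-invariant and satisfies
$$\varphi(B+B')+\varphi(B\cap B')\ge\varphi(B)+\varphi(B').$$
Let $\lambda$ be the maximum of $\varphi(B)/\dim B$ over non-zero $B$. By the inequality above, the subspaces with $\varphi(B)=\lambda\dim B$ are closed under sums. The largest of them is therefore a non-zero submodule $M$, and so $\lambda=\varphi(M)/\dim M\le(\dim A)/d$. ∎

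A weighted family is *invariant* if $G$ acts on $O$ with $A_{go}=gA_o$ and $u_{go}=u_o$.

**Proposition 2.5.** *Suppose that $s>0$ and that an invariant weighted family satisfies*
$$\sum_oa_ou_oe^{2sa_o}\le\frac{sd}{16}.$$
*Then $\sum_{X\text{ attached to }B}u^X\le e^{s\dim B}$ for every $B\le E$.*

*Proof.* Apply Proposition 2.3 with $\sigma=s/2$ and $v_o=u_oe^{sa_o}$. The resulting subspace $K$ has dimension at most $d/2$. Taking $B+K$ in that proposition and using invariance, we get
$$\mathbb P(A_{\mathbf S}\cap B\le gK)\ge e^{-(s/2)\dim B}\qquad\text{for all }B\le E\text{ and }g\in G.\tag{2.2}$$

We show by induction on $\dim B$ that $\mathbb P(A_{\mathbf S}\cap B=0)\ge e^{-s\dim B}$. Let $B\ne0$. By Lemma 2.4, there is a $g$ for which $B'=B\cap gK$ has dimension at most $\frac12\dim B$. The events $A_{\mathbf S}\cap B\le gK$ and $A_{\mathbf S}\cap B'=0$ together imply $A_{\mathbf S}\cap B=0$.

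Both events are decreasing in $\mathbf S$, and Harris's inequality [7] states that decreasing events in a product measure are non-negatively correlated. By (2.2) and induction,
$$\mathbb P(A_{\mathbf S}\cap B=0)\ge e^{-(s/2)\dim B}e^{-s\dim B'}\ge e^{-s\dim B}.$$
Lemma 2.2, applied with weights $v_o$ and parameter $s$, completes the proof. ∎

## 3. A reformulation in terms of polymers

No group action is assumed in this section. Let $W_1,\dots,W_N\le E$ be subspaces of dimension $c\ge1$, and put $Q=q^c$. For each $j$, let $H_j\subseteq E^*$ be any coset of the annihilator of $W_j$. Let $Z$ be the probability that a uniformly random $x\in E^*$ lies in none of the $H_j$. We want to show that $Z>0$.

### 3.1. The expansion

For $S\subseteq[N]$, define
$$S^+=\{j:W_j\cap W_S\ne0\},\qquad\widehat W_S=W_{S^+}.$$
Note that $S\subseteq S^+$. A *polymer* is a set $P\subseteq[N]$ for which $P^+$ is connected. A set $I$ of polymers is *compatible* if
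$$\sum_{P\in I}\widehat W_P\text{ is direct}\qquad\text{and}\qquad\Big(\bigcup_{P\in I}P\Big)^+=\bigcup_{P\in I}P^+.$$
Let $\Delta$ be the collection of compatible sets, and write $\|I\|=\sum_{P\in I}|P|$.

**Lemma 3.1.** *The collection $\Delta$ is closed under taking subsets, and $I\mapsto\bigcup I$ is a bijection from $\Delta$ to the subsets of $[N]$. There are real numbers $w(P)$ with $|w(P)|\le Q^{-|P|}$ such that*
$$Z=\sum_{I\in\Delta}\prod_{P\in I}w(P).$$

*Proof.* Let $I'\subseteq I\in\Delta$ and $j\in(\bigcup I')^+$. Then $j\in P^+$ for some $P\in I$, so $\widehat W_P$ is not skew to $\sum_{P'\in I'}\widehat W_{P'}$. This forces $P\in I'$, and so $I'\in\Delta$.

Given $S\subseteq[N]$, let $D_1,\dots,D_m$ be the components of $S^+$, and put $P_i=S\cap D_i$. The spans of the $D_i$ form a direct sum, so
$$W_j\cap W_{S'}=W_j\cap W_{S'\cap P_i}\qquad\text{for }j\in D_i\text{ and }S'\subseteq S.\tag{3.1}$$
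Taking $S'=S$ shows that $P_i^+=D_i$. Hence $\{P_1,\dots,P_m\}$ is a compatible set with union $S$. Conversely, if $I\in\Delta$ has union $S$, then the sets $P^+$ with $P\in I$ are the components of $S^+$, and $P=S\cap P^+$. This gives the bijection.

Let $f_j$ be the indicator function of $H_j$. Define
$$S^*=\{j:W_j\cap W_{S\cap[j-1]}\ne0\},\qquad g_S=(-1)^{|S|}\prod_{j\in S}f_j\prod_{j\in S^*}(1-f_j).$$
If $S$ is not independent, then it meets $S^*$, and $g_S=0$. Otherwise, the events $x\in H_j$ for $j\in S$ are independent. In both cases $|\mathbb Eg_S|\le Q^{-|S|}$.

We have
$$\prod_{j=1}^N(1-f_j)=\sum_{S\subseteq[N]}g_S.$$
To see this, multiply in the factors one at a time. When multiplying the term indexed by $S\subseteq[j-1]$ by $1-f_j$, leave the new factor intact if $j\in S^*$, and expand it otherwise.

By (3.1), $S^*$ is the disjoint union of the sets $P_i^*$, so $g_S=\prod_ig_{P_i}$. The function $g_{P_i}$ depends only on the restriction of $x$ to $\widehat W_{P_i}$, and these restrictions are independent. The result follows with $w(P)=\mathbb Eg_P$. ∎

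### 3.2. A criterion for non-vanishing

Unlike in the usual polymer model, compatibility cannot be checked on pairs, so we need a non-vanishing criterion which allows for this. For disjoint $I,J\in\Delta$, say that $I$ is *tied* to $J$ if each $P\in I$ belongs to a minimal incompatible subset of $I\cup J$.

**Lemma 3.2.** *Suppose that $Q\ge4e$ and that, for every $J\in\Delta$,*
$$\sum_{I\text{ tied to }J}(4e/Q)^{\|I\|}\le e^{\|J\|}.\tag{3.2}$$
*Then $Z>0$.*

*Proof.* For a set $\Lambda$ of polymers and $J\in\Delta$ disjoint from $\Lambda$, put
$$Z_\Lambda^J=\sum_{I\subseteq\Lambda:\ I\cup J\in\Delta}w^I,\qquad Z_\Lambda=Z_\Lambda^\emptyset.$$
We prove the following statements together, by induction on $|\Lambda|$:

1. $Z_\Lambda\ne0$, and $|Z_{\Lambda\setminus\{P\}}|\le2|Z_\Lambda|$ for each $P\in\Lambda$;
2. $|Z_\Lambda^J|\le e^{\|J\|}|Z_\Lambda|$ for each $J\in\Delta$ disjoint from $\Lambda$.

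Both are clear for $\Lambda=\emptyset$. For $P\in\Lambda$, we have
$$Z_\Lambda=Z_{\Lambda\setminus\{P\}}+w(P)Z_{\Lambda\setminus\{P\}}^{\{P\}}.$$
Since $|w(P)|e^{|P|}\le1/2$, statement (1) follows from the induction hypothesis.

For (2), fix $J$, and for compatible $I\subseteq\Lambda$ define
$$\mu(I)=\sum_{I'\subseteq I}(-1)^{|I\setminus I'|}\,\mathbf 1[I'\cup J\in\Delta].$$
Then $|\mu(I)|\le2^{|I|}$. If some $P\in I$ belongs to no minimal incompatible subset of $I\cup J$, then adding $P$ to $I'$ never changes the indicator, and $\mu(I)=0$. Thus $\mu(I)=0$ unless $I$ is tied to $J$.

Möbius inversion gives $\mathbf 1[I'\cup J\in\Delta]=\sum_{I\subseteq I'}\mu(I)$ for compatible $I'\subseteq\Lambda$. Multiplying by $w^{I'}$ and summing,
$$Z_\Lambda^J=\sum_{I\subseteq\Lambda,\ I\in\Delta}\mu(I)\,w^I\,Z_{\Lambda\setminus I}^I.$$
By induction and repeated use of (1), we have $|Z_{\Lambda\setminus I}^I|\le e^{\|I\|}2^{|I|}|Z_\Lambda|$; this is trivial for $I=\emptyset$. The term indexed by $I$ therefore has absolute value at most $(4e/Q)^{\|I\|}|Z_\Lambda|$, and (3.2) gives (2).

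Taking $\Lambda$ to be the set of all polymers shows that $Z\neq0$. Since $Z$ is a probability, it is positive. ∎

### 3.3. From tied sets to attached sets

To verify (3.2), we will break polymers into pieces which are easier to count. A *cluster* is a non-empty set $C\subseteq[N]$ contained in a connected set of size at most $2|C|-1$. In particular, singletons are clusters.

**Lemma 3.3.** *Every $S\subseteq[N]$ has a partition into clusters $C_1,\dots,C_m$ with $S^+=\bigcup_iC_i^+$.*

*Proof.* Take a partition into as few clusters as possible, and let $X_i\supseteq C_i$ be connected with $|X_i|\le2|C_i|-1$. Suppose that some $k\in S^+$ lies in no $C_i^+$. Take a minimal collection of parts whose span is not skew to $W_k$, say $C_1,\dots,C_r$. Then $r\ge2$.

The set $X=\{k\}\cup X_1\cup\dots\cup X_r$ is connected. Indeed, in a splitting with $W_k\le M$, each $X_i$ lies on one side, and Observation 2.1 shows that $W_{C_1},\dots,W_{C_r}$ all lie in $M$. Moreover, $|X|\le2\sum_{i\le r}|C_i|-1$. Hence $C_1\cup\dots\cup C_r$ is a cluster, contradicting the choice of partition. ∎

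**Lemma 3.4.** *Let $I$ be tied to $J$, and put $S=\bigcup I$ and $B=\sum_{P\in J}\widehat W_P$. Then there are a partition of $S$ into clusters $C_1,\dots,C_m$ and a set $D\subseteq[N]$ with $|D|\le|S|$ such that the family*
$$\widehat W_{C_1},\dots,\widehat W_{C_m},\quad(W_k)_{k\in D}$$
*is attached to $B$.*

*Proof.* Partition each $P\in I$ using Lemma 3.3. For each $P\in I$, also choose a minimal incompatible set $\mathcal N\subseteq I\cup J$ containing $P$. Since $I$ is compatible, $\mathcal N$ meets $J$. We associate a connected family with $\mathcal N$, distinguishing two cases.

**Case 1:** *The sum $\sum_{P'\in\mathcal N}\widehat W_{P'}$ is not direct.* Every proper subfamily is independent, so $(\widehat W_{P'})_{P'\in\mathcal N}$ is connected.

**Case 2:** *The sum is direct.* Then some $k\in(\bigcup\mathcal N)^+$ lies in no $P'^+$ with $P'\in\mathcal N$. Proper subsets of $\mathcal N$ are compatible, so the family $(W_{P'})_{P'\in\mathcal N}$ is an ear of $W_k$. By Observation 2.1, the family consisting of $W_k$ and the $\widehat W_{P'}$ is connected. In this case, we put $k$ into $D$.

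Clearly $|D|\le|I|\le|S|$. Now take a splitting $(L,M)$ of the family in the statement, with $B\le M$. For $P\in I$, the set $P^+$ is connected and is the union of the sets $C_i^+$ with $C_i\subseteq P$. So the corresponding spaces $\widehat W_{C_i}$ all lie on one side, and $\widehat W_P$ lies on that side too.

Consequently, $(L,M)$ is a splitting of each of the connected families constructed above. Each of these has a member $\widehat W_{P'}\le B$ with $P'\in J$, and so lies entirely in $M$. Thus $M$ contains every $\widehat W_P$ with $P\in I$ and every $W_k$ with $k\in D$. ∎

## 4. Proof of the main result

We first prove an explicit statement, which allows arbitrary cosets.

**Proposition 4.1.** *Suppose that $G$ acts on $E$ and that every non-zero submodule has dimension at least $d$. Let $W_1,\dots,W_N$ be the distinct translates of a subspace of dimension $c\ge1$, and let $t=\lceil N/d\rceil$. If*
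$$q^c\ge10^{14}t^{12}c^{24},$$
*then $Z>0$ for every choice of the cosets $H_j$.*

*Proof.* By Lemma 2.4, we have $\sum_j\dim(W_j\cap B)\le tc\dim B$ for every $B$. Hence $|S^+|\le tc^2|S|$, and
$$\dim\widehat W_S\le R|S|,\qquad\text{where }R=tc^3.\tag{4.1}$$
Define $y$ by $\sqrt y=1/(1000R^2t)$. Our assumption on $Q=q^c$ gives $4e/Q\le y^2$. We will apply Proposition 2.5 twice.

First, give each $W_j$ the weight $u=2e\sqrt y$, and take $s=1/c$. Since $u\le1/(16e^2tc^2)$, we have $Ncue^2\le d/(16c)$, so the proposition applies. If $X$ is a connected set containing $k$, then $X\setminus\{k\}$ is attached to $W_k$. Therefore, for each $k\in[N]$,
$$\sum_{\text{clusters }C\ni k}(e^2y)^{|C|}\le\sum_{\text{connected }X\ni k}2^{|X|}(e\sqrt y)^{|X|}\le ue=2e^2\sqrt y.\tag{4.2}$$
The first inequality holds because each cluster $C$ is a subset of a connected set $X$ with $|X|\le2|C|$.

Second, consider the family which has a member $\widehat W_C$ of weight $y^{|C|}$ for each cluster $C$, and a further member $W_k$ of weight $y$ for each $k\in[N]$. This family is invariant. Denote its weights by $u_o$, and take $s=1/R$. By (4.1) and (4.2),
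$$\sum_oa_ou_oe^{2sa_o}\le R\sum_C|C|(e^2y)^{|C|}+Nce^2y\le3e^2RN\sqrt y\le\frac d{16R}.$$
So, for every $B\le E$, the subsets of this family attached to $B$ have total weight at most $e^{(\dim B)/R}$.

Now fix $J\in\Delta$, and let $B=\sum_{P\in J}\widehat W_P$. By (4.1), $\dim B\le R\|J\|$. Lemma 3.4 associates with each $I$ tied to $J$ a subset of the second family which is attached to $B$. Its weight is at least
$$y^{2\|I\|}\ge(4e/Q)^{\|I\|}.$$
This subset determines $\bigcup I$, and so by Lemma 3.1 it determines $I$. Hence (3.2) holds, and Lemma 3.2 gives $Z>0$. ∎

*Proof of Theorem 1.3.* We may assume that $U$ has codimension $c\ge1$. Let $E=V^*$, and let the $W_j$ be the annihilators of the translates of $U$. The composition factors of $E$ have dimension at least $d$, and the translates cover $V$. By Proposition 4.1, $Q=|V:U|$ therefore satisfies $Q<10^{14}t^{12}c^{24}$, where $t=\lceil N/d\rceil$. Since $c\le\log_2Q$, we have $c^{24}=O(Q^{1/13})$. Thus $Q^{12/13}=O(t^{12})$, and $Q=O(t^{13})$. ∎

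We now return to cyclic shifts. Let $n$ be coprime to $q$. As a module for the cyclic group,
$$\mathbb F_q^n\cong\bigoplus_{m\mid n}V_m,$$
where $V_m$ is the quotient of $\mathbb F_q[X]$ by the $m$th cyclotomic polynomial. The composition factors of $V_m$ have dimension $\operatorname{ord}_m(q)$, and a subspace of $V_m$ has at most $m$ translates. Put $t_m=m/\operatorname{ord}_m(q)$, so that $t_m\ge1$.

If $U$ is cyclically covering, then the translates of $U\cap V_m$ cover $V_m$. Also, the codimension of $U$ is at most the sum of the codimensions of the $U\cap V_m$ in the $V_m$. The trivial module $V_1$ contributes nothing. Theorem 1.3 gives an absolute constant $C_0$ such that
$$h_q(n)\le\sum_{m\mid n,\ m>1}\big\lfloor\log_q(C_0t_m^{13})\big\rfloor.\tag{4.3}$$

*Proof of Theorem 1.2.* Apply (4.3) with $n=p$, noting that $t_p\le2t$. ∎

*Proof of Corollary 1.4.* Let $r_m=\phi(m)/\operatorname{ord}_m(q)$, so that $r=\sum_{m\mid n}r_m$. Suppose that $m>1$ has $\omega$ distinct prime factors. Then $m/\phi(m)\le2^\omega$. Moreover, $(\mathbb Z/m\mathbb Z)^\times$ has $(\mathbb Z/2\mathbb Z)^{\omega-1}$ as a quotient, so $r_m\ge2^{\omega-2}$. Hence $t_m\le4r_m^2$, and (1) follows from (4.3).

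For $m\mid n$, we have
$$\operatorname{ord}_n(q)\le\operatorname{ord}_m(q)\,\frac{\phi(n)}{\phi(m)}\le\operatorname{ord}_m(q)\,\frac nm.$$
Thus $t_m\le t_n$. If $C_0t_n^{13}<q$, every term of (4.3) vanishes, which proves (2).

Finally, fix $j$, and let $p>3$ be a prime with $2$ as a primitive root. Each divisor $m$ of $3^jp$ has $t_m\le2\cdot3^j$, so (4.3) bounds $h_2(3^jp)$ in terms of $j$ alone. On the other hand, $h_2(ab)\ge h_2(a)+h_2(b)$ by [1, Theorem 2.1], and $h_2(3)=1$. Hence $h_2(3^jp)\ge j$. If there are infinitely many such $p$, then $h_2$ takes some value of at least $j$ infinitely often. ∎

## 5. Hyperplanes without symmetry

When the $W_j$ are lines, each of them either lies in the exceptional subspace $K$ or is skew to it. This lets us deal with $K$ by induction.

*Proof of Theorem 1.5.* We use induction on $n$, the case $n=0$ being trivial. Let $E$ be the dual of $\mathbb F_q^n$. The hypothesis implies that the forms are non-zero and that $N\le\rho n$.

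Apply Proposition 2.3 to the lines $\langle\ell_j\rangle$, with $\sigma=1$ and all weights equal to $v=1/(8e^2\rho)$. This gives a subspace $K$ of dimension at most $n/2$. By induction, we can prescribe the restriction of $x$ to $K$ so that $\ell_j(x)\ne b_j$ whenever $\ell_j\in K$.

The points with this restriction form a translate of $(E/K)^*$. The remaining conditions therefore put us in the setting of Section 3, with $E/K$ in place of $E$, with $c=1$, and with $W_j$ spanned by the image of $\ell_j$. By Proposition 2.3 and Lemma 2.2,
$$\sum_{X\text{ attached to }B}(v/e)^{|X|}\le e^{\dim B}\qquad\text{for all }B\le E/K.\tag{5.1}$$

Since the $W_j$ are lines, $\widehat W_S=W_S$ for every $S$. Fix $J\in\Delta$, and let $B=\sum_{P\in J}W_P$, so that $\dim B\le\|J\|$. Let $I$ be tied to $J$, and take $S$, $C_1,\dots,C_m$ and $D$ from Lemma 3.4. Choose connected sets $X_i\supseteq C_i$ with $|X_i|\le2|C_i|$, and put $X=D\cup\bigcup_iX_i$. Then $S\subseteq X$ and $|X|\le3|S|$.

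The set $X$ is attached to $B$. Indeed, in a splitting of $X$ with $B\le M$, each $X_i$ lies on one side, so Lemma 3.4 puts every $X_i$ and every member of $D$ on the side $M$. As $S$ determines $I$, we obtain
$$\sum_{I\text{ tied to }J}(4e/q)^{\|I\|}\le\sum_{X\text{ attached to }B}\big(2(4e/q)^{1/3}\big)^{|X|}.$$
The assumption $q\ge10^9\rho^3$ gives $2(4e/q)^{1/3}\le v/e$. So (5.1) implies (3.2), and Lemma 3.2 provides the required point. ∎

For the statement about $k$ invertible matrices, apply the theorem to their $kn$ rows with $\rho=k$.

## 6. Conclusion

We have shown that $h_2(n)$ stays bounded along any sequence of odd $n$ for which $X^n-1$ has boundedly many irreducible factors. We have no converse, even for primes, and one would complete the picture behind Cameron's question.

**Problem 6.1.** *Does $h_2(p)$ tend to infinity as $(p-1)/\operatorname{ord}_p(2)$ does?*

Our constants have not been optimised, and the only obstruction we know to lowering the exponent $13$ is the example after Theorem 1.3.

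**Problem 6.2.** *Does Theorem 1.3 hold with exponent $1+\varepsilon$ for every $\varepsilon>0$, with $C$ depending on $\varepsilon$?*

Lastly, Proposition 4.1 needs a group action, while Theorem 1.5 needs codimension one. It would be good to have a common generalisation.

**Problem 6.3.** *Let $W_1,\dots,W_N\le E$ have dimension $c$, and suppose that $\sum_j\dim(W_j\cap B)\le\rho\dim B$ for every $B\le E$. If cosets of their annihilators, one for each $j$, cover $E^*$, must $q^c$ be bounded by a polynomial in $\rho$?*
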